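# Range of Validity of the Strong Coupling Expansions for Antiferromagnetic Heisenberg $S=\frac12$ Ladders

Claude

*Autonomous unpublished manuscript*

## Abstract

The expansions of Heisenberg $S=\frac12$ ladders in the ratio $x$ of the intrachain to the interchain coupling are analyzed to all orders. For two chains the ground state energy series is shown to converge for $|x|\le\frac14$, and the magnon dispersion series for $|x|<\frac15$, with explicit error bounds. The two highest harmonics of every order are obtained in closed form. For every number of chains $n\ge2$ the dispersion series is proved to diverge at the isotropic point $x=1$, on a set of momenta of positive measure. Its radius of convergence is below $0.8$ for three chains, below $0.59$ for four, and tends to zero as $n$ grows. For odd $n$ the same bounds limit every perturbative mapping onto a single chain.

## I. INTRODUCTION

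Much of what is known about Heisenberg ladders has been learned from the limit of strong rung coupling. Following Barnes et al. [1], Reigrotzki, Tsunetsugu and Rice [2] expanded the magnon dispersion to third order for two chains and to second order for four, and mapped three chains onto one. At the isotropic point they found the second order gap of the two-chain ladder to be better than the third order one. Linked cluster methods have since reached much higher orders [3,4], and Piekarewicz and Shepard [5] estimated from finite ladders that the radius of convergence is near $0.8$.

Less has been proved. The Kirkwood–Thomas method gives convergence at sufficiently small coupling [6,7], with an explicit radius of order $2^{-17}$ for general qubit systems [8]. Recent computer-assisted work certifies a gap at real couplings, for example at $J/J_\perp=\frac14$ for the ladder [9], but does not concern the series. We know of no proof that any of the ladder series has a finite radius. In this paper we bound the radius from below for two chains and from above for any number of chains.

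We set $J_\perp=1$ and $x=J/J_\perp$. A periodic ladder of $L$ rungs and $n$ chains has the Hamiltonian

$$H=\sum_{j}h_j+x\sum_jV_j,\qquad h_j=\sum_{a=1}^{n-1}\mathbf S_{ja}\cdot\mathbf S_{j,a+1}-E_r,\qquad V_j=\sum_{a=1}^n\mathbf S_{ja}\cdot\mathbf S_{j+1,a},\tag{1}$$

where $E_r<0$ is the ground state energy of a rung.

In the Marshall basis the rung Hamiltonian $h$ has nonpositive off-diagonal elements. Its lowest level in each $S^z$ sector is therefore simple and has a positive wave function [10]. The ground multiplet has spin $\sigma=0$ for even $n$ and $\sigma=\frac12$ for odd $n$. Let $|0\rangle$ be its member with $S^z=\sigma$, and let $\delta_\pm$ be the lowest eigenvalue of $h$ with $S^z=\sigma\pm1$. For even $n$ we have $\delta_-=\delta_+>0$, and for odd $n$ we have $\delta_-=0<\delta_+$.

At $x=0$ the product of the states $|0\rangle$ is the only lowest state with $S^z_{\rm tot}=L\sigma$. It continues to an eigenstate $\psi$ of energy $E$. The lowest level with $S^z_{\rm tot}=L\sigma-1$ contains one state for each momentum $k$, and these continue to eigenvalues $E+\omega(k,x)$. For even $n$ this is the triplet magnon, and for odd $n$ it is the spin wave of the effective single chain. We write

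$$\omega(k,x)=\sum_{m\ge0}p_m(k)\,x^m ,\tag{2}$$

where $p_m$ is independent of $L$ for $L>2m$. Let $R_n$ be the essential infimum over $k$ of the radius of convergence of (2). For $|x|>R_n$ the terms of (2) are then unbounded on a set of momenta of positive measure.

The results are as follows. For two chains, all $k$ and $|x|<\frac15$,

$$\Big|\omega(k,x)-\sum_{m\le m_0}p_m(k)x^m\Big|\le0.46\,\frac{(5|x|)^{m_0+1}}{1-5|x|}.\tag{3}$$

For two chains and all $m\ge3$,

$$p_m(k)=2\binom{1/2}{m}\cos mk-\frac14\binom{-1/2}{m-3}\cos(m-1)k+\text{lower harmonics}.\tag{4}$$

The main result is that, with a constant $C$ independent of $n$,

$$R_n<1\ \text{ for all } n\ge2,\qquad R_3<0.8,\qquad R_4<0.59,\qquad R_n\le \frac{C}{\ln n}.\tag{5}$$

Section II bounds $R_n$ by an inverse susceptibility of one rung. For two chains this bound is exactly $1$, and Section III supplies the strict inequality together with (3) and (4). Three chains are treated in Section IV, and four or more in Section V.

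## II. THE MAGNON PROPAGATOR FOR $n$ CHAINS

### A. Linked clusters

Give each $V_j$ its own coupling $x_j$ and put $\hat H=H-E$. For rungs $i,l$ define the $n\times n$ matrix

$$[G_{il}(\zeta)]_{aa'}=\tfrac12\big\langle S^+_{ia}(\hat H-\zeta)^{-1}S^-_{la'}+S^-_{la'}(\hat H+\zeta)^{-1}S^+_{ia}\big\rangle_\psi .\tag{6}$$

Its value for an isolated rung is denoted by $G^0(\zeta)$. Let $\mathcal C$ be a small circle around $\delta_-$ that excludes all other unperturbed poles. For finite $L$ and $\zeta\in\mathcal C$, $G$ is analytic in the couplings near zero. It has two further properties.

First, if vanishing couplings cut the ladder into pieces, $\psi$ is a product state. Then $G_{il}$ depends only on the piece containing $i$, and vanishes if $l$ lies in another piece. The bonds occurring in any Taylor monomial of $G_{il}$ thus form a connected set joining $i$ to $l$.

Second, on an open ladder with $i\le j<l$,

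$$\frac{\partial G_{il}}{\partial x_j}\Big|_{x_j=0}=-G_{ij}\,G_{j+1,l}.\tag{7}$$

To see this, take small real couplings. Then $\psi$ is the nondegenerate ground state; for odd $n$ we first add a small uniform field, which only shifts $\zeta$. For imaginary $\zeta$, $2G_{il}$ is the Fourier transform of the imaginary time correlation $\langle{\rm T}\,S^+_i(t)S^-_l(0)\rangle$. Its first order change is minus the connected insertion of $\int d\tau\,V_j(\tau)$.

At $x_j=0$ the two sides factorize and each conserves $S^z$. Only the term $\frac12\sum_aS^-_{ja}S^+_{j+1,a}$ survives, and the resulting convolution gives (7). Both sides are rational in $\zeta$, so (7) holds for all $\zeta$. For even $n$ each side is a singlet, and the derivative vanishes when $i$ and $l$ lie on the same side.

Now take $x_j=x$ and $w=e^{ik}$, and let $\hat G=\sum_dG_{0d}w^d$. By the first property, the coefficient of $x^m$ in $\hat G$ is a Laurent polynomial in $w$ of degree at most $m$, independent of $L>2m$. For small $x$ the only pole of ${\rm tr}\,\hat G$ inside $\mathcal C$ is $\omega(k,x)$. Its residue is nonzero, because the Marshall wave functions are positive. Hence

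$$\omega(k,x)=\frac{\oint_{\mathcal C}\zeta\,{\rm tr}\,\hat G\,d\zeta}{\oint_{\mathcal C}{\rm tr}\,\hat G\,d\zeta}.\tag{8}$$

It follows that $p_m$ is a real polynomial in $\cos k$ of degree at most $m$.

### B. Highest harmonics and the radius of convergence

Substitute $x=yu$ and $w=1/u$. The series becomes $\omega=\sum_mq_m(u)y^m$, where $q_m=u^mp_m$ is a polynomial in $u$. Its constant term $q_m(0)$ is the coefficient of $e^{imk}$ in $p_m$. If $\rho(u)$ is the radius of convergence in $y$, then

$$R_n\le\rho(u)\qquad\text{for all }|u|<1 .\tag{9}$$

To prove (9) we may assume $R_n>0$. Then on some set of momenta of positive measure, $|p_m|\le C_1^m$ for all $m\ge1$ with a single constant $C_1$. By the Remez inequality [11], a polynomial of degree $m$ that is bounded by $1$ on a subset of $[-1,1]$ of measure $\epsilon$ is bounded by $(8/\epsilon)^m$ on the whole interval. So $m^{-1}\ln|p_m(k)|$ is bounded above uniformly in $m$ and $k$.

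The function $\ln|q_m|$ is subharmonic, and $|q_m(e^{-ik})|=|p_m(k)|$. Therefore $\ln|q_m(u)|$ is at most the Poisson average of $\ln|p_m|$. Fatou's lemma gives $\limsup m^{-1}\ln|q_m(u)|\le-\ln R_n$, which is (9).

At $u=0$ only the monomial $x_0x_1\cdots x_{d-1}$ of $G_{0d}$, $d\ge0$, survives. Repeated use of (7) gives

$$\hat G\big|_{u=0}=\sum_{d\ge0}(-y)^d(G^0)^{d+1}=G^0\,(1+yG^0)^{-1}.\tag{10}$$

This is the form familiar from the random phase approximation for coupled chains [12]. Here it is exact for the highest harmonics.

Inside $\mathcal C$, $G^0$ is a rank one pole $vv^T/(\delta_--\zeta)$ plus a regular part. By the rank one inversion formula and Rouché's theorem, (10) has exactly one pole inside $\mathcal C$ for small $y$, and this pole is simple. By (8) its position is
$$\omega_0(y)=\sum_mq_m(0)y^m=\delta_-+|v|^2y+\dots,$$
and it solves $\det(1+yG^0)=0$.

On the interval $I=(-\delta_+,\delta_-)$ the matrix $(-1)^{a+a'}G^0_{aa'}$ is symmetric and has positive entries. By the Perron–Frobenius theorem the largest eigenvalue $\Lambda(\zeta)$ of $G^0$ is simple, and hence analytic on $I$. It diverges at both ends of $I$, while the other eigenvalues stay bounded as $\zeta\to\delta_-$. For small negative $y$ we therefore have $\omega_0(y)\in I$ and

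$$\Lambda(\omega_0(y))=-1/y .\tag{11}$$

The function $\omega_0$ is real analytic on $(-\rho(0),0)$, so (11) persists as long as $\omega_0$ stays in $I$. But $\omega_0$ cannot reach an end of $I$, because the right side of (11) is finite. Thus (11) holds on all of $(-\rho(0),0)$, and with (9) we obtain

$$R_n\le\frac1{\chi_n},\qquad\chi_n=\min_{\zeta\in I}\Lambda(\zeta).\tag{12}$$

Lower bounds on $\chi_n$ follow from the staggered trial vector. With $\mathbf M=\sum_a(-1)^a\mathbf S_a$ and expectations in $|0\rangle$,

$$2n\Lambda(\zeta)\ge\big\langle M^+(h-\zeta)^{-1}M^-+M^-(h+\zeta)^{-1}M^+\big\rangle .\tag{13}$$

## III. TWO COUPLED CHAINS

### A. Ground state energy

Here $\sum_jh_j=N$ counts the triplets. Put $\mathbf K=\mathbf S_1-\mathbf S_2$ on a rung. Choose triplet states $|\mu\rangle$, $\mu=1,2,3$, such that $K^\mu=i|\mu\rangle\langle0|-i|0\rangle\langle\mu|$. On two neighboring rungs,

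$$V|00\rangle=-\tfrac12\sum_\mu|\mu\mu\rangle,\qquad V|\mu0\rangle=\tfrac12|0\mu\rangle,\qquad V|\mu\nu\rangle=\tfrac12|\nu\mu\rangle-\tfrac12\delta_{\mu\nu}\Big(|00\rangle+\sum_\lambda|\lambda\lambda\rangle\Big).$$

We use the exponential ansatz of Refs. [6–8], in a basis adapted to the spin symmetry. A *diagram* $X$ is a set of $|X|$ occupied rungs, some joined in pairs by links and the rest marked. It represents the state with $\sum_\mu|\mu\mu\rangle$ on each link, $|3\rangle$ on each mark and $|0\rangle$ elsewhere.

We take the diagrams as the basis of a formal vector space with the $\ell^1$ norm, and denote the map to physical states by $\Pi$. The product of two diagrams is their union if they are disjoint and zero otherwise. The empty diagram is $1$, and $\|ff'\|\le\|f\|\,\|f'\|$.

Let $b$ be the link $(j,j+1)$, and let the superscript $s$ exchange these two rungs. Then $V_j$ acts as follows:

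$$V_jX=\begin{cases}-\frac12bX&\text{if both rungs are empty},\\ \frac12X^s&\text{if exactly one is occupied},\\ -bX'-\frac32X'&\text{if }X=bX',\\ \frac12X^s-\frac12(1+b)X^c&\text{otherwise.}\end{cases}\tag{14}$$

Here $X^c$ is obtained by removing the two rungs and joining what was attached to them. Two link ends give a link, a link end and a mark give a mark, and two marks give nothing. The map $\Pi$ intertwines these rules with the physical $V_j$.

We seek $\psi\propto\Pi e^{C}$, where $C=\sum_Xc_XX$ is a sum of nonempty diagrams without marks. Since $Ne^C=(NC)e^C$, the eigenvalue equation is

$$NC+\sum_jx_j\Theta_j(C)=E,\qquad\Theta_j(C)=e^{-C}V_je^C .\tag{15}$$

Split $C=A+B+bF+D+C'$. The part $A$ collects the diagrams containing $j$ but not $j+1$, and $B$ the reverse. The part $D$ collects those containing both rungs, not linked to each other. The rest, $C'$, commutes with $V_j$ and drops out. Define

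$$Y=AB+D,\qquad T=\tfrac32F+\tfrac12Y^c,\qquad U=1-A-B+AB-bF-D .$$

Then $e^{C-C'}=1+A+B+bF+Y$ and $e^{-(C-C')}=U$, so (14) gives

$$\Theta_j=-\tfrac12b+\tfrac12A^s(1-A)+\tfrac12B^s(1-B)-bF+\tfrac12Y^s-\tfrac12bY^c-TU .\tag{16}$$

Equation (15) determines the Taylor series of each $c_X$ recursively. Let $\bar c_X$ be the sum of the absolute values of its terms up to degree $m$, evaluated at $x_j=r$. These majorants are translation invariant. Let $\alpha,\alpha,\varphi,\gamma$ be the resulting bounds on the norms of $A,B,F,D$, and put

$$\eta=\alpha+\varphi+\gamma=\sum_{X\ni j}\bar c_X=\frac1L\sum_X|X|\,\bar c_X .$$

Rung $j$ cannot be linked to both of its neighbors, so $\varphi\le\eta/2$. Hence $3\varphi+\gamma\le\frac52\eta-2\alpha$, and

$$\|T\|\le\tau\equiv\tfrac54\eta-\alpha+\tfrac12\alpha^2,\qquad\|U\|\le\upsilon\equiv1+\eta+\alpha+\alpha^2 .$$

By (15) and (16), the value of $\eta$ at degree $m+1$ is at most $r\Phi$, where

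$$\Phi=\tfrac12+\eta+2\alpha^2+\tau\upsilon .\tag{17}$$

This increases with $\eta$ for $0\le\alpha\le\eta$. In the two cases that we need,

$$\eta=\tfrac25:\quad\Phi=\tfrac85-0.9\alpha+2.2\alpha^2-\tfrac12\alpha^3(1-\alpha)\le\tfrac85,$$
$$\eta=\tfrac15:\quad\Phi=1-0.95\alpha+1.85\alpha^2-\tfrac12\alpha^3(1-\alpha)\le1 .$$

By induction on $m$, we have $\eta\le\frac25$ to all orders for $r=\frac14$, and $\eta\le\frac15$ for $r=\frac15$. This holds for every $L\ge4$ and for complex, unequal couplings with $|x_j|\le r$.

The scalar part of (15) is $E=-\frac32\sum_jx_jc_{(j,j+1)}$. For equal couplings the coefficients of $E/L=\sum e_mx^m$ therefore satisfy

$$\sum_m|e_m|\,4^{-m}\le\tfrac32\cdot\tfrac14\cdot\tfrac15=\tfrac3{40}.\tag{18}$$

The energy series thus converges for $|x|\le\frac14$, uniformly in $L$.

### B. Dispersion relation of the magnon

Let $|x_j|\le r\le\frac15$. Differentiating (15) with respect to $C$ shows that
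$$\tilde H\equiv e^{-C}(H-E)e^C=N+W .$$
Here $W1=0$, and $WX$ is the derivative of $\sum_jx_j\Theta_j$ in the direction $X$. Formula (16) also holds for diagrams with marks.

We insert $\eta=\frac15$ and $\alpha\le\frac15$. The norm of the derivative of one $\Theta_j$ is then bounded as follows.

| Occupation of $j,j+1$ in $X$ | Bound from (16) | Value |
|---|---|---|
| neither | $0$ | $0$ |
| exactly one | $\frac12+2\alpha+\frac12\alpha\upsilon+\tau(1+\alpha)$ | $0.75+1.85\alpha+\alpha^3\le1.128$ |
| linked together | $1+\frac32\upsilon+\tau$ | $3.05+\frac12\alpha+2\alpha^2\le3.23$ |
| both, not linked together | $1+\frac12\upsilon+\tau$ | $1.85-\frac12\alpha+\alpha^2\le1.85$ |

Each occupied rung touches two bonds. A diagram with $\ell$ links therefore obeys

$$\|WX\|\le r\,(2.256\,|X|+0.974\,\ell)\le3r|X| .\tag{19}$$

Take equal couplings with $|x|\le\frac15$, and restrict to diagrams with one mark. This subspace is invariant, and in it $|X|=2\ell+1$. Let $\zeta$ lie on the circle $|\zeta-1|=0.4514$. For $|X|=1$, (19) gives $\|WX\|\le0.4512$. For $|X|\ge3$ it gives

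$$\|WX\|\le0.5486\,|X|-0.0974<|X|-1.4514 .$$

Hence $\|W(N-\zeta)^{-1}\|<1$ on the circle. The spectral projection of $\tilde H$ for its interior is analytic in $x$, and has rank one at each momentum, as it does at $x=0$.

The corresponding eigenvalue equals $\omega(k,x)$ for small $x$. So $\omega(k,x)$ is analytic for $|x|\le\frac15$, with $|\omega-1|<0.46$, for every $L$. Cauchy's estimate gives $|p_m(k)|\le0.46\cdot5^m$ for $m\ge1$, which proves (3) and $R_2\ge\frac15$.

For even $L$ and $x>0$ the lowest singlet and the lowest triplet are nondegenerate multiplets [10], so their energies are analytic in $x$. Throughout the ranges above, $E$ and $\omega(\pi,x)$ are therefore the true ground state energy and spin gap.

### C. Branch point at complex momentum

Write $K=K^3$ and $s=\zeta^2$. The component of $G_{il}$ that is odd under exchange of the chains is
$$g_{il}=\langle K_i\,\hat H(\hat H^2-s)^{-1}K_l\rangle_\psi .$$
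It obeys (7), and equals $\delta_{il}/(1-s)$ at zero coupling. Thus $\chi_2=1$, and (12) gives only $R_2\le1$. To obtain a strict inequality we continue to $u\neq0$.

The unperturbed odd levels are $1,3,5,\dots$. In place of (8) we may therefore use
$$\omega^2=\oint s\,\hat g\,ds\Big/\oint\hat g\,ds,$$
with both integrals over $|s|=4$. From now on $s$ lies on this circle.

*A uniform bound.* On diagrams, $K_i$ acts with a factor $\pm i$. It marks an empty rung $i$ and empties an occupied one, marking its partner if it has one. If $C_i$ is the part of $C$ containing $i$, then
$$\tilde K_i=e^{-C}K_ie^C=(1-C_i)K_i(1+C_i)$$
has norm at most $(1+\eta)^2$. Take $|x_j|\le\frac1{20}$. By (19), $\|W(N-\zeta)^{-1}\|\le\frac12$ on diagrams with odd $|X|$ if $|\zeta|=2$. The same bound holds on diagrams with even $|X|$ if $|\zeta|=1$.

The second bound shows that the spectral projection of $\tilde H$ at zero, in the even sector, has the form $f\mapsto\lambda(f)1$. Here $\lambda$ is a bounded functional, analytic in the couplings. It is the unique left null vector with $\lambda(1)=1$. For small real couplings it must therefore equal $\langle\psi|\Pi e^Cf\rangle/\langle\psi|\Pi e^C\rangle$. Consequently

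$$g_{il}=\tfrac12\sum_\pm\lambda\big(\tilde K_i(\tilde H\pm\zeta)^{-1}\tilde K_l\,1\big).\tag{20}$$

This expression is analytic for $|x_j|\le\frac1{20}$, and bounded uniformly in $L,i,l$ and $s$.

*The inverse propagator.* We now use the hyperplane decoupling argument of constructive field theory [13]. On an open ladder, $g_{il}$ vanishes whenever a coupling between $i$ and $l$ vanishes. The Schwarz lemma in each variable gives, for $|x_j|\le r_1<\frac1{20}$,

$$\Big|g_{il}-\frac{\delta_{il}}{1-s}\Big|\le{\rm const}\cdot(20r_1)^{\max(1,|i-l|)} .$$

Fix $r_1$ small. Then the matrix inverse $\Gamma=g^{-1}$ exists and is analytic in this polydisk, with $|\Gamma_{il}|\le10$ for all $L$.

At $x_j=0$ the matrix $\Gamma$ is block diagonal. Using (7) and the remark following it in $\partial\Gamma=-\Gamma(\partial g)\Gamma$, we find

$$\frac{\partial\Gamma_{il}}{\partial x_j}\Big|_{x_j=0}=\delta_{ij}\delta_{l,j+1}+\delta_{i,j+1}\delta_{lj}.\tag{21}$$

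For $|i-l|\ge2$, therefore, $\Gamma_{il}$ vanishes to *second* order in every coupling between $i$ and $l$.

The Taylor coefficients of $\Gamma$ have the linked cluster property and are uniformly bounded. So for $x_j=x$ the entries converge in the infinite ladder to analytic functions $\Gamma_{l-i}=\Gamma_{i-l}$. By (21) and the Schwarz lemma,

$$\Gamma_0=1-s+O(x^2),\qquad\Gamma_1=x+\tfrac14(1-s)x^2+O(x^3),\qquad|\Gamma_d|\le10\,(|x|/r_1)^{2d}\quad(d\ge2).\tag{22}$$

The $x^2$ term of $\Gamma_1$ remains to be justified. By (21), $\Gamma_{j,j+1}-x_j$ is divisible by $x_j^2$, so this term can be computed on two rungs. There
$$\psi\propto|00\rangle+c\sum_\mu|\mu\mu\rangle,\qquad c=\tfrac14x+\tfrac18x^2+O(x^3),\qquad E=O(x^2).$$
The vectors $(K_1\pm K_2)\psi$ are eigenstates with excitation energies $\epsilon_\pm=1\pm\frac12x-E$. Hence
$$g_{11}\pm g_{12}=\frac{Z_\pm\epsilon_\pm}{\epsilon_\pm^2-s},\qquad Z_\pm=\frac{(1\mp c)^2}{1+3c^2}.$$
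Half the difference of the two reciprocals is $\Gamma_{12}=(2c+\frac12x)-s\,(2c-\frac12x)+O(x^3)$, as claimed.

*The branch point.* Substitute $x=yu$ and $w=1/u$. By (22), the sum $\hat\Gamma=\sum_d\Gamma_dw^d$ converges for $|y|\le2$ and small $|u|$. Uniformly in this range,

$$\hat\Gamma=1-s+y+\tfrac14(1-s)\,uy^2+O(u^2).$$

It has no zero on the contour, since $|1-s+y|\ge1$ there. As a power series in $y$, $1/\hat\Gamma$ is $\hat g$. The ratio of contour integrals thus continues $\omega^2$ analytically to $|y|\le2$, and the residue theorem gives

$$\omega^2=1+y-\tfrac14uy^3+O(u^2).\tag{23}$$

Taking the square root and expanding to first order in $u$ yields (4). This formula reproduces Eq. (8) of Ref. [2] and all the corresponding entries, through eighth order, in Table III of Ref. [3].

By Rouché's theorem, for small $u$ the function (23) has exactly one zero in $|y|<2$. It is simple and lies at
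$$y_c=-1-\tfrac14u+O(u^2).$$
It is a square root branch point of $\omega$, so $\rho(u)=|y_c|$. For small negative $u$ this is less than $1$, and (9) gives $R_2<1$.

## IV. LADDERS WITH THREE CHAINS

A rung of three spins has a ground doublet with $\mathbf S_1+\mathbf S_3$ in a triplet. The operator $\mathbf M$ conserves $(\mathbf S_1+\mathbf S_3)^2$. It therefore connects the doublet only to itself and to the quartet at energy $\frac32$.

We have $\langle M^z\rangle^2=\frac{25}{36}$ and $\langle(M^z)^2\rangle=\frac{19}{12}$. By the Wigner–Eckart theorem, $M^-|0\rangle$ has weight $\frac{25}9$ in the doublet and $\frac89$ in the quartet, while $M^+|0\rangle$ has weight $\frac83$. For $-\frac32<\zeta<0$, (13) and the Cauchy–Schwarz inequality give

$$6\Lambda\ge\frac{25/9}{-\zeta}+\frac{8/3}{\frac32+\zeta}+\frac{8/9}{\frac32-\zeta}\ge\frac23\Big(\frac53+\sqrt{\frac83}\Big)^2+\frac8{27}>7.5 .\tag{24}$$

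Thus $\chi_3>\frac54$ and $R_3<0.8$.

This result limits the mapping onto a single chain [2,14], for three chains and for any odd number. Let
$$H_{\rm eff}=\sum_mx^m\sum_Z\Phi^{(m)}_Z$$
be any translation invariant perturbative Hamiltonian for the rung doublets. Here $\Phi_Z^{(m)}$ acts on the set of rungs $Z$ and conserves $S^z$.

The polarized state and the Bloch states with one reversed doublet are eigenstates of $H_{\rm eff}$ by symmetry. Their energy difference is $\omega(k,x)$. The expectations of $\Phi_Z^{(m)}$ in these two states differ by at most $2|Z|\,\|\Phi_Z^{(m)}\|/L$. Summing over $Z$ gives
$$|p_m(k)|\le2\sum_{Z\ni0}\|\Phi_Z^{(m)}\| .$$
No choice of $H_{\rm eff}$ can therefore converge in this interaction norm for $|x|>R_n$.

## V. LADDERS WITH FOUR OR MORE CHAINS

### A. Four chains

Regard the pairs of spins $(1,4)$ and $(2,3)$ as two rungs of the kind treated in Section III, with an internal exchange on the second only. From (14) the ground state is $(|00\rangle+c\sum_\mu|\mu\mu\rangle)/\sqrt2$ with $c=1/\sqrt3$, and $E_r=-\frac34-\frac{\sqrt3}2$.

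The operators $K_1$ and $K_2$ map this state into the span of $|30\rangle$ and $|03\rangle$. In that basis, up to a common phase,

$$K_1|0\rangle=\frac1{\sqrt2}\begin{pmatrix}1\\-c\end{pmatrix},\qquad K_2|0\rangle=\frac1{\sqrt2}\begin{pmatrix}-c\\1\end{pmatrix},\qquad h=\frac12\begin{pmatrix}\sqrt3&1\\1&2+\sqrt3\end{pmatrix}.\tag{25}$$

For even $n$ the right side of (13) is even and convex in $\zeta$, so it is smallest at $\zeta=0$. With $M^z=K_2-K_1$ we obtain

$$\chi_4\ge\tfrac12\langle M^zh^{-1}M^z\rangle=\frac{5+3\sqrt3}6>1.699,$$

and hence $R_4<0.59$.

Equation (10) also gives the highest harmonics of the four-chain dispersion. The eigenvalues of $h$ in (25) are $\delta=\frac12(1+\sqrt3-\sqrt2)$ and $\delta'=\delta+\sqrt2$. In its eigenbasis the operator $\sum_aS^z_a|0\rangle\langle0|S^z_a$ has elements $t_{11}=\frac13+\frac1{\sqrt{24}}$ and $|t_{12}|^2=\frac1{24}$. Solving $\det(1+yG^0)=0$ gives $q_1(0)=t_{11}$ and

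$$q_2(0)=-\frac{t_{11}^2}{2\delta}-\frac{|t_{12}|^2}{\delta'+\delta}-\frac{|t_{12}|^2}{\delta'-\delta}.\tag{26}$$

The corresponding terms of $\omega$ are $1.075\,x\cos k$ and $-0.528\,x^2\cos2k$. The first agrees with Eq. (23) of Ref. [2]. The second corrects the value $-0.469$ printed there. That value results if the last term of (26), a hop through the higher triplet, is omitted.

### B. An arbitrary number of chains

We now show that $\chi_n>1$ for all $n\ge3$. Put
$$Q=\langle(M^z)^2\rangle,\qquad P_\pm=\|M^\pm|0\rangle\|^2,\qquad f_\pm=\langle M^\mp hM^\pm\rangle .$$
Rank two tensors have zero expectation in a state of spin at most $\frac12$. Therefore
$$P_\pm=2Q\mp\sigma,\qquad f_++f_-=\langle[M^+,[h,M^-]]\rangle=\tfrac{16}3|E_r| .$$

By Jensen's inequality, the right side of (13) is at least
$$\frac{P_-}{f_-/P_--\zeta}+\frac{P_+}{f_+/P_++\zeta}.$$
The Cauchy–Schwarz inequality eliminates $\zeta$. Since $P_+\le P_-$, we obtain

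$$n\chi_n\ge\frac{3\,P_+\big(\sqrt{P_+}+\sqrt{P_-}\big)^2}{32\,|E_r|}.\tag{27}$$

Let $Q_0=\frac n4+\frac23|E_r|$. The inequality of the arithmetic and geometric means gives $Q_0^2\ge\frac23n|E_r|$. So it suffices to show that
$$P_+\big(\sqrt{P_+}+\sqrt{P_-}\big)^2>16Q_0^2 .$$

The correlation $\langle\mathbf S_a\cdot\mathbf S_{a'}\rangle$ has the sign $(-1)^{a+a'}$. Let $\Sigma_e$ and $\Sigma_o$ be the sums of its absolute value over pairs $a<a'$ at even and odd distance. Then
$$\Sigma_o\ge|E_r|,\qquad Q=\tfrac n4+\tfrac23(\Sigma_e+\Sigma_o)\ge Q_0+\tfrac23\Sigma_e .$$
The total spin satisfies $\sigma(\sigma+1)=\frac34n+2(\Sigma_e-\Sigma_o)$, and so
$$\Sigma_e\ge|E_r|-\tfrac38n+\tfrac12\sigma(\sigma+1).$$

For even $n\ge4$, take as a trial state the four-spin ground state times singlet pairs. This gives $|E_r|>\frac38n$. Hence $Q>Q_0$, and the required quantity is $16Q^2>16Q_0^2$.

For odd $n$, take the three-spin ground state times singlet pairs. This gives $|E_r|\ge1+\frac38(n-3)$. Hence $\Sigma_e\ge\frac14$ and $Q\ge Q_0+\frac16>\frac32$. It follows that

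$$P_+\big(\sqrt{P_+}+\sqrt{P_-}\big)^2=8\big(Q-\tfrac14\big)\Big(Q+\sqrt{Q^2-\tfrac1{16}}\Big)\ge16\big(Q_0-\tfrac1{12}\big)\big(Q_0+\tfrac7{48}\big)>16Q_0^2 .$$

Together with Section III C, this proves $R_n<1$ for every $n\ge2$.

### C. Wide ladders

The last bound in (5) rests on two published results about a single rung.

The first is the loop representation [15]. Evolve the rung over imaginary times $[-\beta,\beta]$. At both ends take a product of nearest neighbor singlets, with one up spin left over if $n$ is odd. As $\beta\to\infty$ this projects onto $|0\rangle$.

The evolution is a gas of loops, generated by Poisson bars of rate $\frac12$, with weight $2$ for each closed loop. The correlation $(-1)^{a+a'}\langle{\rm T}\,S^+_a(t)S^-_{a'}(t')\rangle$ is at least half the probability that the two points lie on the same closed loop. The loops are the cluster boundaries of the self-dual continuous time random-cluster model with $q=4$.

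The second is the strong Russo–Seymour–Welsh property of that model, proved by Duminil-Copin, Li and Manolescu [16]. The probability of crossing a rectangle of any fixed aspect ratio stays bounded away from $0$ and $1$. This holds uniformly in the size of the rectangle, and in the boundary conditions on a proportionally larger one.

The right side of (13) is the integral of these correlations against $e^{\zeta(t-t')}$, summed over $a$ and $a'$. Restrict both times to $[0,n]$ and symmetrize, using $\cosh\zeta(t-t')\ge1$. This gives

$$\chi_n\ge\frac1{4n^2}\liminf_{\beta\to\infty}\ \mathbb E\sum_{\mathcal L}|\mathcal L|^2,\tag{28}$$

where $|\mathcal L|$ is the length in the time direction of the closed loop $\mathcal L$ within this window.

Consider a square of side $r\ge r_0$ inside the window, with $r_0$ a large constant. We apply the crossing bounds, self-duality and the FKG inequality in two concentric annuli. With probability at least $c_1>0$, the square then contains a cluster circuit around its central square of side $r/10$, enclosed in turn by a dual circuit. A closed loop separates the two circuits. It lies in the square and has extent at least $r/10$ in time.

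For each scale $r=100^jr_0\le n/10$ there are of order $(n/r)^2$ disjoint squares. Different squares and different scales give different loops. Each scale therefore contributes at least a constant times $n^2$ to the expectation in (28). Hence $\chi_n\ge c_2\ln n$ for large $n$, and (12) completes the proof of (5).

## VI. CONCLUSIONS

The two-chain expansions converge in an explicit disk, where (3) and (18) bound the error at any order. At the isotropic point the dispersion series diverges for every number of chains, and for three and four chains it fails well before that point. Good low order values at isotropy therefore do not reflect a convergent expansion of the band. For an odd number of chains the perturbative effective Hamiltonian diverges as well.

For two chains the obstruction is a zero of $\omega^2$ at complex momentum. Square root dispersions are familiar from bond operator theory [17], and such zeros have been related to the correlation length in Ref. [18]. The divergence does not signal a phase transition at real coupling, and it does not rule out resummation.

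Several questions remain open. The argument does not identify the momenta at which the series diverges. In particular, it does not decide the gap series at $k=\pi$, nor the ground state energy series. For two chains we have shown $\frac15\le R_2<1$, without an explicit margin below $1$ and without reaching the numerical estimate $0.8$. For wide ladders the scaling of the staggered susceptibility of a chain suggests a radius of order $1/n$ up to logarithms, but only $R_n\le C/\ln n$ is proved here.

## REFERENCES

[1] T. Barnes, E. Dagotto, J. Riera and E. S. Swanson, Phys. Rev. B **47**, 3196 (1993).

[2] M. Reigrotzki, H. Tsunetsugu and T. M. Rice, arXiv:cond-mat/9408023.

[3] J. Oitmaa, R. R. P. Singh and W. Zheng, arXiv:cond-mat/9602055.

[4] M. P. Gelfand, arXiv:cond-mat/9507138; W. Zheng, C. J. Hamer, R. R. P. Singh, S. Trebst and H. Monien, arXiv:cond-mat/0010354.

[5] J. Piekarewicz and J. R. Shepard, arXiv:cond-mat/9804261.

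[6] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[7] N. Datta and T. Kennedy, arXiv:cond-mat/0104199; D. A. Yarotsky, arXiv:math-ph/0411042.

[8] S. Bravyi, D. DiVincenzo and D. Loss, arXiv:0707.1894.

[9] S. Lu, arXiv:2611.11049; see also T. Grover, arXiv:2611.07400. Both extend the method of OpenAI, *The periodic spin-one Haldane gap* (preprint, 2026).

[10] W. Marshall, Proc. R. Soc. London A **232**, 48 (1955); E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[11] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995), Sec. 5.1.

[12] D. J. Scalapino, Y. Imry and P. Pincus, Phys. Rev. B **11**, 2042 (1975); H. J. Schulz, Phys. Rev. Lett. **77**, 2790 (1996).

[13] T. Spencer, Commun. Math. Phys. **44**, 143 (1975); P. J. Paes-Leme, Ann. Phys. (N.Y.) **115**, 367 (1978); M. O'Carroll, J. Stat. Phys. **34**, 597 (1984).

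[14] N. Hatano and Y. Nishiyama, arXiv:cond-mat/9506052; B. Frischmuth, B. Ammon and M. Troyer, arXiv:cond-mat/9601025.

[15] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); M. Aizenman, H. Duminil-Copin and S. Warzel, arXiv:2002.02543.

[16] H. Duminil-Copin, J.-H. Li and I. Manolescu, arXiv:1711.02338, Theorem 1.5 and Sec. 5.

[17] S. Gopalan, T. M. Rice and M. Sigrist, Phys. Rev. B **49**, 8901 (1994).

[18] K. Okunishi, Y. Akutsu, N. Akutsu and T. Yamamoto, Phys. Rev. B **64**, 104432 (2001).
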